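\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\mes}{mes}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\begin{center}\bfseries\boldmath #1\end{center}}
\newcommand{\st}[1]{\par\medskip\textbf{#1}}
\newcommand{\pf}{\par\smallskip\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\par}
\begin{document}

\head{On the Local Form of Selberg's Theorem on Gram's Law}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\textbf{Abstract}. Let $\Delta_n$ be the number of Gram intervals by which the $n$-th zero of $\zeta(s)$ is displaced, and let $L=\ln\ln N$. For $M=[N^\alpha]$, $27/82<\alpha\le1$, we show that the number of $n\in(N,N+M]$ with $\Delta_n=k$ has the Gaussian order $ML^{-1/2}\exp(-\pi^2k^2/L)$ for every single $k$ up to an explicit multiple of $L$. For almost all $N$ we obtain a law of the same shape in intervals of length $(\ln N)^B$, and we prove Selberg's moment formulae down to the best possible length $\ln N$.}

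\head{Introduction}

This paper is concerned with how often a zero of the Riemann zeta-function misses its Gram interval by a prescribed amount. We first fix the terminology.

\st{Definition 1.} Let $\vartheta(t)$ be the continuous argument of $\pi^{-s/2}\Gamma(s/2)$ at $s=\frac12+it$, with $\vartheta(0)=0$. Let $N(t)$ count, with multiplicity, the zeros $\rho=\beta+i\gamma$ with $0<\gamma\le t$. The function $S(t)$ is given by $N(t)=\vartheta(t)/\pi+1+S(t)$.

\st{Definition 2.} The \emph{Gram point} $t_n>7$ solves $\vartheta(t_n)=\pi(n-1)$. If $\gamma_1\le\gamma_2\le\dots$ are the positive ordinates of the zeros and $t_{m-1}<\gamma_n\le t_m$, then $\Delta_n=m-n$.

\medskip
Gram's law, in Selberg's sense, is the equality $\Delta_n=0$. Selberg \cite{S1} announced that the $\Delta_n$ have Gaussian moments. Korolev \cite{K1} proved this in the form
\begin{equation}\label{sel}
\begin{split}
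\sum_{N<n\le N+M}\Delta_n^{2j}&=\frac{(2j)!}{j!}\frac{ML^j}{(2\pi)^{2j}}+O(ML^{j-1/2}),\\
\sum_{N<n\le N+M}\Delta_n^{2j-1}&=O(ML^{j-1}),
\end{split}
\end{equation}
where $L=\ln\ln N$ and $M=[N^{27/82+\vep}]$. He also obtained the Gaussian distribution function with error $O((\ln L)^{-1/2})$, and remarked that $M=N^\vep$ is admissible for almost all $N$. The question of how often $\Delta_n=0$ is raised in \cite{K2}.

\st{Definition 3.} For an integer $k$, put
\[
\nu(k)=\#\{N<n\le N+M:\ \Delta_n=k\},\qquad G(k)=\frac{M}{\sqrt L}\,e^{-\pi^2k^2/L}.
\]

A limit theorem does not determine the order of $\nu(k)$. Even the error $O(L^{-1/2}\ln L)$ obtained for $S(t)$ in \cite{IK} exceeds the frequency of any one value. Tails of $S(t)$ of the correct order were found by Inoue and Li \cite{IL} up to height $L^{2/3}$. Dobner \cite{Do} gave lower bounds much further out, with an unspecified constant in the exponent. For $\ln|\zeta|$, see \cite{AB,AC,HH}.

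The closest work is that of S.~D.~Hughes \cite{Hu}. For $k\ll L$ he finds the order of the measure of $\{T\le t\le2T:|S(t)-k|\le h\}$, where $h$ is a sufficiently large constant. His input is the Riemann hypothesis (RH), which he quotes as a recent theorem of Alp\"oge. We have not examined that theorem and do not rely on it; every assertion below that needs RH is marked. Typical intervals of bounded or logarithmic length were studied by Najnudel \cite{Na}, who found the maximum of $S(t)$ on RH, and by Arguin, Ouimet and Radziwi\l\l\ \cite{AOR}, who treated $|\zeta|$.

We prove three results.

(a) Let $M=[N^\alpha]$, $27/82<\alpha\le1$. Put $\lambda_0=\alpha$ if $\alpha<1$, and $\lambda_0=\frac43$ if $\alpha=1$. Then
\begin{equation}\label{loc}
\nu(k)\asymp G(k)\qquad\text{for all }\ |k|\le(\lambda_0-\vep)L/\pi,
\end{equation}
and the lower bound holds for all $k\ll L$ (Theorem 1). On RH both bounds hold for all $\alpha>0$ and $k\ll L$.

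(b) Let $M=[(\ln N)^B]$, $1<B<\frac{16}9$. For almost all $N$ one has $\nu(k)=G(k)L^{O(1)}$ for every $|k|\le(\sqrt B-\vep)L/\pi$, and $\nu(k)=0$ for every $|k|\ge(\sqrt B+\vep)L/\pi$. For an individual $k$ in the first range, the ratio $\nu(k)/G(k)$ lies between two positive constants outside an arbitrarily small proportion of $N$. On RH every $B>1$ is allowed, and for almost all $N$ the same constants serve for all these $k$ at once (Theorem 2 and its corollary).

(c) For almost all $N$ the formulae (\ref{sel}) hold as soon as $M\ge\ln N$, if the error terms are multiplied by any function tending to infinity. This length is best possible (Theorem 3).

Even when RH is granted, these results go beyond \cite{Hu}: they concern single values at Gram points, and far shorter intervals. We do not obtain the expected asymptotic formula $\nu(k)\sim\sqrt\pi\,G(k)$ for $k=o(L)$.

In \S1 we bound $S(t)$ by Dirichlet polynomials without assuming RH. We combine the majorants of \cite{GG,CCM} with the division by a hyperbolic cosine used by Odlyzko and Poitou for discriminants \cite{Po}, and we exclude distant zeros as Selberg did in \cite{S2}. In \S2 we estimate the set where this bound is weak. The splitting of the primes and the truncated exponentials come from \cite{Ha,HRS}, and the localized weights from \cite{ABR,HH}. The detection of zeros follows Ingham \cite{In}, and the exponent $27/82$ is Karatsuba's \cite{Ka}. Result (a) is proved in \S3. Results (b) and (c) are proved in \S4, where we use a truncated second moment in the manner of \cite{Be}.

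\textsc{Notations.} The numbers $0<\alpha\le1$ and $\lambda_1>0$ are fixed and $N$ is large. In \S\S1--3,
\[
M=[N^\alpha],\quad T=t_N,\quad H=t_{N+M}-t_N,\quad \LL=\ln T,\quad \av F=\frac1H\int_T^{T+H}\!F(t)\,dt .
\]
Gram intervals at this height have length $2\pi\LL^{-1}(1+O(\LL^{-1}))$. The constant $0<\eta<\alpha/100$ is small in terms of $\alpha,\lambda_1$. The parameter $v_0\le L^{1/5}$ exceeds a large constant depending on $\alpha,\lambda_1,\eta$. Implied constants and the positive constants $c,C$ do not depend on $v_0$, unless $v_0$ is said to be fixed. We use the classical bounds $S(t)\ll\ln t$, $\Delta_n\ll\ln n$, and
\begin{equation}\label{pr}
\sum_{p\le y}p^{-1-is}=\begin{cases}\ln\min(\ln y,|s|^{-1})+O(1),&|s|\le1,\\ O(\ln\ln(|s|+3)),&|s|\ge1.\end{cases}
\end{equation}

\head{\S 1. An Unconditional Inequality for $S(t)$}

We need a majorant of the sign function that remains a majorant throughout a strip.

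\st{Lemma 1.} \emph{There are $D=D(\eta)\ge1$ and an entire function $\varphi$, real on the real axis, with the following properties. For $|b|\le1$, $\RRe\varphi(y+ib)$ is at least $-\frac12$ for all real $y$, and at least $\frac12$ for $y\ge-\eta$. For all real $y,b$,}
\begin{equation}\label{maj}
\varphi(y+ib)=\tfrac12\sgn y+O\Bigl(\frac{e^{D|b|}}{1+y^2}\Bigr),\qquad \int_{\mathbb R}(\varphi-\tfrac12\sgn)\le1+3\eta .
\end{equation}
\emph{The function $\omega(u)=\int\varphi'(y)e^{-iuy}dy$ equals $1+O(|u|)$ and vanishes for $|u|\ge D$.}

\pf Beurling's entire function $\mathcal B$ (see \cite{Va}) satisfies $\mathcal B\ge\sgn$ on $\mathbb R$, $\int(\mathcal B-\sgn)=1$, and $\mathcal B(z)=\sgn\RRe z+O(e^{2\pi|\IIm z|}/(1+|z|^2))$. For large $R$ put
\[
k_R(z)=R\Bigl(\frac{\sin\pi Rz}{\pi Rz}\Bigr)^2,\qquad \psi(z)=\tfrac12\mathcal B(Rz)+(1+\eta)k_R(z),
\]
\[
\varphi_0(z)=\int_{\mathbb R}\frac{\psi(z-u)\,du}{2\cosh(\pi u/2)}.
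\]
For $|b|<1$, a shift of contour gives $\RRe\varphi_0(y+ib)=(\psi*p_b)(y)$, where
\[
p_b(y)=\frac{d}{dy}\,\frac1\pi\arctan\frac{\sinh(\pi y/2)}{a},\qquad a=\cos\frac{\pi b}2 .
\]
This is an even probability density, and it concentrates at $0$ as $|b|\to1$. Hence $\RRe\varphi_0\ge-\frac12$ in the strip, $\RRe\varphi_0(y\pm i)=\psi(y)$, and $\RRe\varphi_0(ib)\ge(1+\eta)\int k_Rp_b$.

Let $R\to\infty$. For $a\ge\frac1{10}$ the last integral tends uniformly to $p_b(0)=1/(2a)\ge\frac12$. For $a<\frac1{10}$ the range $|y|\le1/(2R)$ contributes at least $8R\pi^{-3}\arctan(10\sinh\frac{\pi}{4R})$, which tends to $20/\pi^2$. We can therefore fix $R\ge1/\eta$ so that $\RRe\varphi_0\ge\frac12$ on the boundary of the half-strip $y\ge0$, $|b|\le1$. Since $\RRe\varphi_0$ is bounded and harmonic, the inequality also holds inside.

Take $\varphi(z)=\varphi_0(z+\eta)$ and $D=2\pi R$. The first relation in (\ref{maj}) is inherited from $\psi$, and the integral equals $1+2\eta+1/(2R)$. By Cauchy's estimate, $\varphi'(y+ib)\ll e^{D|b|}/(1+y^2)$, and a shift of contour gives the support of $\omega$. Finally, $\omega(u)=1+iu\int(\varphi(y)-\frac12\sgn y)e^{-iuy}dy$.\eop

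\st{Definition 4.} The \emph{scales} are the numbers $v_0(1+\eta)^j\le\LL$, $j\ge0$, and $v_1$ is the least scale $\ge L^3$. For a scale $v$ put $y_v=T^{1/v^2}$ and
\[
\PP_v(t)=\sum_{p\le y_v}\bigl(p^{-1/2-it}+\tfrac12p^{-1-2it}\bigr),\qquad x_v=\IIm\PP_v,
\]
\[
Q_v^\pm(t)=\sum_p\Bigl(\omega\Bigl(\pm\frac{v\ln p}{\LL}\Bigr)-\one_{p\le y_v}\Bigr)p^{-1/2-it}.
\]
The \emph{block} of a scale $v<v_1$ consists of the primes in $(y_{(1+\eta)v},y_v]$, and the block of $v_1$ of the primes $p\le y_{v_1}$. We write $P_v$ for the part of $\PP_v$ that comes from the block of $v$.

\st{Definition 5.} A point $t$ is \emph{$v$-regular} if the following conditions hold at every scale $w\ge v$:

(I) $|Q^\pm_w(t)|\le\eta w$, and also $|P_w(t)|\le\eta w$ if $w\le v_1$;

(II) there is no zero with $\beta\ge\frac12+w/\LL$ and $|\gamma-t|\le e^{\eta w}/\LL$.

\noindent By $\mathcal F_w$ we denote the set of $t$ for which $w$ is the largest scale where (I) or (II) fails.

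\st{Lemma 2.} \emph{If $t\in[T/2,3T]$ is $v$-regular and $|t'-t|\le10/\LL$, then}
\[
|\pi S(t')-x_v(t)|\le(\tfrac12+4\eta)v .
\]

\pf Put $\delta=v/\LL$. Since $N(t)$ is monotone and $v_0$ is large, it suffices to show that
\begin{equation}\label{ind}
\pm\bigl(\pi N(t\pm\eta\delta)-\vartheta(t)-x_v(t)\bigr)\le(\tfrac12+3\eta)v .
\end{equation}
We use descending induction on $v$. For $y\ge2v$, the number of zeros with $\bigl||\gamma|-t\bigr|\le y/\LL$ is $O(y\ln y)$. If $y\le\eta\LL/2$, this follows from (\ref{ind}) at a scale in $(y/\eta,2y/\eta]$. Otherwise it follows from $N(u+1)-N(u)\ll\ln(u+2)$.

Apply the explicit formula \cite[Lemma 1]{GG} to the even function $g(z)=\varphi(\frac{t-z}\delta)+\varphi(\frac{t+z}\delta)$:
\[
\sum_\rho g\Bigl(\frac{\rho-1/2}{i}\Bigr)=2g(i/2)+\frac1\pi\int_{\mathbb R}g\,\vartheta'-\frac1\pi\sum_n\frac{\Lambda(n)}{\sqrt n}\,\hat g(\ln n).
\]
Here $\hat g(u)=\int g(z)e^{-iuz}dz=-2u^{-1}\IIm(e^{-iut}\omega(-\delta u))$. By (\ref{maj}) and $\vartheta'(u)=\frac12\ln(|u|+2)+O(1)$, the right side is at most
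\[
\frac2\pi\Bigl(\vartheta(t)+\frac{1+3\eta}2\,v+x_v(t)+\IIm Q_v^-(t)+O(\ln v)\Bigr).
\]
The error term accounts for the prime powers.

On the left we take real parts. By Lemma 1, a zero with $|\beta-\frac12|\le\delta$ contributes at least $\one_{|\gamma|\le t+\eta\delta}$. For any other zero put $\xi=|\beta-\frac12|\LL>v$ and $y=\bigl||\gamma|-t\bigr|\LL$. Condition (II) at a scale $w\ge v$ in $[\xi/2,\xi]$, together with the symmetries of the zeros, gives $y>e^{\eta\xi/2}$. By (\ref{maj}), such a zero contributes the same indicator with an error
\[
\ll e^{D\xi/v}v^2y^{-2}\ll v^2y^{-3/2}.
\]
By the count above, these errors add up to $O(v^2e^{-\eta v/6})=O(1)$. So the left side is at least $2N(t+\eta\delta)-O(1)$, and (I) gives (\ref{ind}) with the upper sign. For the lower sign, replace $\varphi(z)$ by $-\varphi(-z)$. This reverses the inequalities and replaces $Q_v^-$ by $Q_v^+$.\eop

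\head{\S 2. Weighted Mean Values and Irregular Points}

Let $X(p)$ be independent and uniformly distributed on the unit circle, and extend $X$ completely multiplicatively. A \emph{polynomial of length $Z$} is a sum $F=\sum c_{a,b}X(a)\overline{X(b)}$ over coprime $a,b\le Z$. Its value at $X(p)=p^{-it}$ is denoted by $F(t)$. A shift of $t$ corresponds to a rotation of the $X(p)$, which preserves their law.

We have $|c_{a,b}|\le\E|F|$, and $|\ln(a/b)|\ge1/Z$ for $a\ne b$. So for $F\ge0$,
\begin{equation}\label{mv}
\av F=(1+O(T^{-\alpha/2}))\E F\ \ \text{if }Z\le T^{\alpha/10},\qquad \av F\ll\E F\ \ \text{if }Z\le H .
\end{equation}
The first relation follows by termwise integration. The second follows on majorizing the interval by a Fej\'er kernel.

Fix a smooth compactly supported function $g_0$ that equals $1$ on $[0,\alpha-2\eta]$ and vanishes beyond $\alpha-\eta$. Put
\[
\MM(s)=\sum_n\frac{\mu(n)}{n^s}\,g_0\Bigl(\frac{\ln n}\LL\Bigr),\qquad \zeta_X(s)=\prod_{p\le T}\bigl(1-X(p)p^{-1/2-s}\bigr)^{-1}.
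\]
Let $r=1$ if $\alpha<1$, and $r=2$ if $\alpha=1$.

\st{Lemma 3.} \emph{Let $\alpha>27/82$. There is $\eta_1\in(0,\eta/2]$ such that, for any polynomial $F\ge0$ of length $T^{\eta_1}$, any real $|\tau|\le H/10$ and any fixed $A$,}
\begin{align*}
\av{F\,|\MM(\tfrac12+it+i\tau)|^2}&\ll\sup_s\frac{\E\,F|\zeta_X(s+i\tau)|^{-2}}{(1+|s|\LL)^A},\\
\av{F\,|\zeta(\tfrac12+it+i\tau)|^{2r}}&\ll\sup_s\frac{\E\,F|\zeta_X(s+i\tau)|^{2r}}{(1+|s|\LL)^A}+T^{-\eta_1}\E F .
\end{align*}
\emph{The suprema are taken over $|\RRe s|\le4/\LL$.}

\pf After a shift we may take $\tau=0$, provided we enlarge the interval by $H/10$ at each end. The polynomial $F|\MM|^2$ has length at most $H$, so the second bound in (\ref{mv}) applies. In the model, Fourier inversion expresses $\MM$ as the integral of $\zeta_X(iy/\LL)^{-1}$ against a rapidly decreasing function of $y$. Cauchy's inequality now gives the first estimate.

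\emph{The case $r=1$.} Fix $27/82<\alpha_1<\min(\alpha,\frac25)$. It is enough to average over an interval $[T_1,T_1+H_1]$ with $H_1=T^{\alpha_1}$ and $T/2\le T_1\le3T$. The approximate functional equation \cite[Theorem 4.15]{Ti} states that, for $2\pi xy=t$ and $x,y\ge1$,
\[
\zeta(\tfrac12+it)=\sum_{n\le x}n^{-1/2-it}+e^{-2i\vartheta(t)}\sum_{n\le y}n^{-1/2+it}+O(x^{-1/2}+y^{-1/2}).
\]
Take $x=T^u\sqrt{T_1/2\pi}$ with $|u|\le\eta_1$. Then $y=T^{-u}\sqrt{T_1/2\pi}+O(1)$. Averaging over $u$ with a smooth even density, we obtain
\[
|\zeta(\tfrac12+it)|\le2|\mathcal D(t)|+O(T^{-1/5}),\qquad \mathcal D(t)=\sum_n g_1\Bigl(\frac{\ln n}\LL\Bigr)n^{-1/2-it}.
\]
Here $g_1$ has compact support and bounded derivatives, is monotone on $[0,\infty)$, and vanishes beyond $\frac12+\eta_1$.

Majorize the interval by a Fej\'er kernel and expand $F|\mathcal D|^2$. The diagonal is a constant times $\E F|\mathcal D|^2$, and is treated by Fourier inversion as before. Off the diagonal, $c_{a,b}$ is multiplied by
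\[
\sum_{am\ne bn}\frac{g_1(\frac{\ln m}{\LL})g_1(\frac{\ln n}{\LL})}{\sqrt{mn}}\Bigl(\frac{am}{bn}\Bigr)^{-iT_1}\max\Bigl(0,1-H_1\Bigl|\ln\frac{am}{bn}\Bigr|\Bigr).
\]
Put $Z=T^{\eta_1}$. Fix a range $Y<n\le2Y$, where $Y\le ZT^{1/2}$, and a value $j=am-bn$, where $0<|j|\ll bY/H_1$. Then $n$ runs through one residue class modulo $a$. The weight is a product of monotone factors and is $O(Z/Y)$. The phase $T_1\ln(1+j/(bn))$ has derivative of order $T|j|a/(bY^2)$ along the progression. The exponent pair $(\frac{11}{30},\frac{16}{30})$ (see \cite[Ch.~3]{GK}) and summation over $j$ bound the contribution of the range by
\[
\frac{Z^2}{H_1}\biggl(\Bigl(\frac{ZT}{H_1Y}\Bigr)^{11/30}Y^{16/30}+\frac{ZY^2}T\biggr)\ll T^{\frac{41}{30}(\frac{27}{82}-\alpha_1)+O(\eta_1)}.
\]
There are $O(Z^2\LL)$ choices of $a,b,Y$, so a sufficiently small $\eta_1$ works.

\emph{The case $r=2$.} We use the theorem of C.~P.~Hughes and Young \cite[Theorem 1.1]{HY}. Let $\phi\ge0$ be smooth and supported in $[T/2,4T]$, with $\phi^{(j)}\ll_jT^{-j}$. Let $(a,b)=1$, $ab\le T^{1/6}$ and $s_1,\dots,s_4\ll1/\LL$. Then
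\[
\int\Bigl(\frac ab\Bigr)^{-it}\prod_{l=1,2}\zeta(\tfrac12+s_l+it)\prod_{j=3,4}\zeta(\tfrac12+s_j-it)\,\phi(t)\,dt
\]
is a sum of six terms and an error $O(T^{3/4+\vep}(ab)^{7/8})$. With their finite Euler product written as a quotient of expectations, the first term is
\[
\frac{\prod_{l\le2<j}\zeta(1+s_l+s_j)}{\zeta(2+s_1+\dots+s_4)}\cdot\frac{\E X(a)\overline{X(b)}\,\Xi}{\E\,\Xi}\int\phi,\qquad \Xi=\zeta_X(s_1)\zeta_X(s_2)\overline{\zeta_X(\bar s_3)\zeta_X(\bar s_4)}.
\]
The other five terms arise from one or two exchanges $(s_l,s_j)\to(-s_j,-s_l)$ with $l\le2<j$. Each exchange inserts the bounded factor $(t/2\pi)^{-s_l-s_j}$ into $\int\phi$.

On the torus $|s_j|=j/\LL$, the quotient of zeta-values is $O(\LL^4)$ in all six terms. Mertens' theorem gives $|\E\,\Xi|\asymp\LL^4$. Also $|\Xi|$ is at most the sum of the fourth powers of the moduli of its factors. Choose $\phi\ge1$ on our interval, sum against $c_{a,b}$, and pass from the torus to $s_1=\dots=s_4=0$ by the maximum principle. This gives the second estimate.\eop

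\smallskip
On RH we shall not need Lemma 3, and we take $\eta_1=\eta/2$.

\st{Definition 6.} A \emph{form} is a sum with bounded complex coefficients
\[
\ell=\sum_{p\le T}\biggl(\frac{a_pX(p)+a_p'\overline{X(p)}}{\sqrt p}+\frac{c_pX(p)^2+c_p'\overline{X(p)}^{\,2}}p\biggr).
\]
Put $V(\ell)=\sum a_pa_p'/p$ and $\|\ell\|=\sum(|a_p|+|a_p'|)/p$. If $\ell$ is supported on $p\le y_{v_0}$, and $\ell_w$ is its part in the block of $w$, put
\[
\Exp\ell=\prod_{w\le v_1}\ \sum_{0\le j\le w^{3/2}}\frac{\ell_w^{\,j}}{j!}.
\]

The polynomial $\Exp\ell$ has length $T^{O(1/\sqrt{v_0})}$. Expanding the exponential at each prime gives
\begin{equation}\label{eu}
\E e^\ell=\Pi(\ell)e^{V(\ell)},\qquad \Pi(\ell)=\prod_p\bigl(1+O(p^{-3/2})\bigr)\ll1,
\end{equation}
and $\Pi(\ell)\gg1$ when $\ell$ is real. We also note that $V(\ell+\ell')=V(\ell)+O(\|\ell'\|)$, and that $\RRe V(\ell+i\ell')=V(\ell)-V(\ell')$ for real $\ell,\ell'$.

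\st{Lemma 4.} \emph{Let $\ell=\ell^{0}+\dots+\ell^{m}$, $m\le4$, be a sum of forms, where $\ell^1,\dots,\ell^m$ are supported on $p\le y_{v_0}$. Then}
\[
\E\,e^{\ell^0}\prod_{j=1}^m\Exp\ell^j=e^{V(\ell)}\bigl(\Pi(\ell)+O(e^{-v_0})\bigr).
\]

\pf For complex $z$,
\begin{equation}\label{tr}
\Bigl|e^z-\sum_{j\le w^{3/2}}z^j/j!\Bigr|\le\exp(3|z|-w^{3/2}).
\end{equation}
The sum $\sigma_w$ of $1/p$ over a block is $O(1)$ for $w<v_1$ and $O(L)$ for $w=v_1$. By (\ref{eu}) and the inequality $e^{|z|}\le\sum_{\epsilon^4=1}e^{2\RRe\epsilon z}$, truncation changes the expectation over this block by at most $\exp(-w^{3/2}+O(1+\sigma_w))\le e^{-w}|e^{V(\ell_w)}|$. The blocks are independent, and we multiply these estimates.\eop

\st{Definition 7.} Let $v\le v_1$ be a scale, let $u,\lambda,\kappa$ be real with $|\lambda|,|\kappa|\le\lambda_1+3$, and let $0\le h\le1$. Put $d(t)=x_v(t)-x_v(t+h)$ and
\[
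U=\lambda x_v+\kappa d,\qquad W=\Bigl|\int_0^1e^{-i\xi u}\Exp(U+i\xi x_v)\,d\xi\Bigr|^2,\qquad \NN=\frac{e^{V(2U)}}{\sqrt L}.
\]

We have $V(2U)=\lambda^2\sigma+\kappa(\lambda+\kappa)\varrho$, where by (\ref{pr})
\begin{equation}\label{sr}
\begin{split}
\sigma&=\sum_{p\le y_v}\frac1p=L-2\ln v+O(1),\\
\varrho&=\sum_{p\le y_v}\frac{|1-p^{-ih}|^2}p=2\ln(1+h\ln y_v)+O(1).
\end{split}
\end{equation}

\st{Lemma 5.} (i) \emph{For forms $\ell,\ell'$, with $\ell$ supported on $p\le y_{v_0}$,}
\[
\E\,W|\Exp\ell|^2e^{\ell'}\ll\NN\exp\bigl(C\|\ell'+2\RRe\ell\|\bigr),
\]
\emph{where $C$ depends only on $\lambda_1$ and the bounds for the coefficients. In particular $\av W\ll\NN$, uniformly in $u$.}

(ii) \emph{If $u=\lambda L$ and $\varrho\le L^{1/4}$, then $\av W\asymp\E W\gg\NN$.}

(iii) \emph{If $t$ and $t+h$ are $v$-regular, then $W\ll e^{2U}/(1+|x_v-u|^2)$ at $t$. If also $|x_v(t)-u|\le1$, then $W\gg e^{2U}$ at $t$.}

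\pf Write $W$ as a double integral over $\xi,\xi'$, and put $\tau=\xi-\xi'$. We have
\[
V(2U+i\tau x_v)=V(2U)+i\tau(\lambda\sigma+\tfrac12\kappa\varrho)-\tfrac14\tau^2\sigma .
\]
Since $\int e^{-\tau^2\sigma/4}d\tau\ll L^{-1/2}$, Lemma 4 gives (i).

In (ii), $\lambda\sigma+\frac12\kappa\varrho-u\ll L^{1/4}$. The factor $\Pi(2U+i\tau x_v)$ is holomorphic and bounded for $|\tau|\le2$, so it equals $\Pi(2U)+O(|\tau|)$. Lemma 4 now gives
\[
\E W=\NN\bigl(2\sqrt\pi\,\Pi(2U)+O(L^{-1/4}+e^{-v_0})\bigr)\gg\NN .
\]

In (iii), condition (I) and (\ref{tr}) give $\Exp(U+i\xi x_v)=e^{U+i\xi x_v}(1+\epsilon(\xi))$, where $\epsilon$ is holomorphic and $O(e^{-v})$ for $|\xi|\le2$. Integration by parts in $\xi$ gives the upper bound. Taking the real part of the integral gives the lower bound.\eop

\smallskip
The next assertion is the source of the constant $\lambda_0$. Put $A_0=2\lambda_1+4$.

\st{Lemma 6.} \emph{Let $\alpha>27/82$. For every scale $w$,}
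\[
\av{W\one_{\mathcal F_w}}\ll e^{-c_0w}\NN,\qquad c_0=\lambda_0-C_0\eta,
\]
\emph{where $C_0$ depends only on $\lambda_1$. On RH this holds for all $\alpha>0$, with $c_0=A_0$. The same estimates hold with $\one_{\mathcal F_w}(t+h)$ in place of $\one_{\mathcal F_w}(t)$, and with $W$ and $\NN$ replaced by $1$.}

\pf We use only the length of $W$ and Lemma 5(i). These are unaffected by the two modifications in the statement, so we prove the main assertion.

\emph{Failure of} (I). Let $Q$ be one of $Q_w^\pm,P_w$. It has length at most $T^{D/w}$. Moreover $\|Q\|\ll\ln w$, except that $\|P_{v_1}\|\ll L$. Put $m=[\eta_1w/(4D)]$ and
\begin{equation}\label{WQ}
W_Q=e^{A_0w}\,W\,|Q/(\eta w)|^{2m}.
\end{equation}
This polynomial has length at most $T^{\eta_1}$. By Cauchy's formula on $|z|=|z'|=z_0$, the factor $|Q/(\eta w)|^{2m}$ is an integral of the functions $\exp(zQ+z'\overline Q)$ against a measure of total variation at most $(\eta z_0)^{-2m}$. For a large constant $z_0$ this is at most $e^{-(A_0+1)w}$. Lemma 5(i) gives $\E W_Q\ll\NN$. By (\ref{mv}), the points with $|Q|>\eta w$ contribute $O(e^{-A_0w}\NN)$. On RH there are no other points in $\mathcal F_w$.

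\emph{Failure of} (II) \emph{only}. Here $w<\LL/2$. Let $\rho$ be a zero violating (II). Take a smooth probability density $\psi$ supported in $[\alpha-3\eta,\alpha-2\eta]$, and put $\Psi(z)=\int\psi(a)T^{az}da$. The Dirichlet coefficients of $\zeta\MM$ vanish for $1<n\le T^{\alpha-2\eta}$, so
\[
\frac1{2\pi i}\int_{(2)}(\zeta\MM)(\rho+z)\Psi(z)\frac{dz}z=1 .
\]
Move the line to $\RRe z=\frac12-\beta$. There is no pole at $0$, and the residue at $1-\rho$ is negligible by the rapid decay of $\Psi$. On the new line, $\Psi(z)\ll_Ae^{-(\alpha-3\eta)w}(1+|z|\LL)^{-A}$. With $Y=e^{\eta w}\le T^{\eta/2}$ and $A$ large, it follows that
\[
e^{(\alpha-3\eta)w}\ll\int_{|y|\le T^\eta}\bigl|(\zeta\MM)(\tfrac12+it+iy/\LL)\bigr|\,(1+|y|/Y)^{-A}dy .
\]
The range $|y|>T^\eta$ has been discarded by the trivial bound for $\zeta\MM$.

Put $q=2r/(r+1)$, so that $q\alpha=\lambda_0$. Let $\PP=\PP_w(t)$ if $w\le v_1$, and $\PP=0$ otherwise. Condition (I) holds at all scales $\ge w$, so Young's inequality and (\ref{tr}) give
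\[
|\zeta\MM|^q\le|\zeta e^{-\PP}|^{2r}+|\MM e^{\PP}|^2\ll|\zeta|^{2r}|\Exp(-r\PP)|^2+|\MM|^2|\Exp\PP|^2 .
\]
For $|\RRe s|\le4/\LL$ we have $\ln\zeta_X(s)=\ell_s+O(1)$, where the form $\ell_s$ consists of the terms with $p$ and $p^2$. With an absolute constant,
\[
\|\ell_s-\PP\|\ll\ln(2+|s|\LL)+\ln w+L\one_{w>v_1}.
\]
Multiply the last bound for $|\zeta\MM|^q$ by $W$. By Lemmas 3 and 5(i), its mean value is $O(\NN e^{\eta w}(2+|y|)^{C_1})$, where $C_1=C_1(\lambda_1)$. H\"older's inequality in $y$ shows that the points under consideration contribute
\[
\ll\NN e^{-q(\alpha-3\eta)w}\,Y^{q+1+C_1}.
\]
Thus $C_0=C_1+7$ is admissible.\eop

\head{\S 3. The Frequency of a Given Value of $\Delta_n$}

Let $\nu^*(k)$ be the number of $n\in(N,N+M]$ with $S(t_n)=k$. The following is a case of \cite[Lemma 2]{K1}.

\st{Lemma 7.} \emph{For any $M$, $\ \nu(k)=\nu^*(-k)+O(|k|+1)$.}

\pf Since $N(t_m)=m+S(t_m)$, the inequality $\Delta_n\le k$ is equivalent to $S(t_{n+k})\ge-k$. Count its solutions for $k$ and for $k-1$, and subtract.\eop

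\st{Theorem 1.} \emph{Let $27/82<\alpha\le1$, $M=[N^\alpha]$ and $\lambda_1>0$. Uniformly for integers $|k|\le\lambda_1L/\pi$ we have $\nu(k)\gg G(k)$. If $\lambda_1<\lambda_0$, then also $\nu(k)\ll G(k)$. On RH, both estimates hold for all $0<\alpha\le1$ and $\lambda_1>0$.}

\pf \emph{The upper bound.} Choose $\eta$ so that $c_0/(1+\eta)>(1+8\eta)\lambda_1$, and fix $v_0$. For $v\le v_1$, let $\mathcal R_v$ be the set of $t\in[T,T+H]$ for which $v$ is the least scale such that $t$ is $v$-regular. If $v>v_0$, then $\mathcal R_v\subset\mathcal F_{v/(1+\eta)}$. By Lemma 6, the points outside all the $\mathcal R_v$ have measure $O(He^{-cL^3})$.

Take $\kappa=h=0$ and $|\lambda|\le\lambda_1$. Lemmas 5 and 6 give, for every $u$,
\[
\mes\{t\in\mathcal R_v:|x_v(t)-u|\le1\}\ll\frac H{\sqrt L}\exp\Bigl(\lambda^2L-2\lambda u-\frac{c_0v}{1+\eta}\Bigr).
\]
If $S(t_n)=k$ and $t\in(t_{n-1},t_n]\cap\mathcal R_v$, then $|x_v(t)-\pi k|\le(\frac12+4\eta)v$ by Lemma 2. Cover this range by $O(v)$ values of $u$ and sum over $v$. The series converges by the choice of $\eta$. With Lemma 7 we obtain, for all integers $k$ and all $|\lambda|\le\lambda_1$,
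\begin{equation}\label{tail}
\nu^*(k)+\nu(-k)\ll ML^{-1/2}e^{\lambda^2L-2\pi\lambda k}+Me^{-cL^3}.
\end{equation}
The left side vanishes unless $k\ll\LL$. Now take $\lambda=\pi k/L$.

\emph{The lower bound.} The integers $S(t_n)$ satisfy $S(t_{n+1})\ge S(t_n)-1$, so they cannot descend past $k$ without taking this value. We choose the weight so as to force such a descent. Put
\[
v=v_0,\qquad u=\pi k+3v,\qquad \lambda=u/L,\qquad \kappa=\lambda_1+2,
\]
and choose $h$ so that $\varrho=13v$. By (\ref{sr}), $v^2\le h\LL\le e^{O(v)}$. Let $\mathcal E$ be the set of $t\in[T,T+H]$ such that $t$ and $t+h$ are $v$-regular and
\[
|x_v(t)-u|\le v,\qquad 6v\le d(t)\le2\kappa\varrho .
\]

We estimate the contribution to $\av W$ of the complement of $\mathcal E$. By Lemma 6, the points where regularity fails contribute $O(e^{-c_0v}\NN)$. Divide the remaining points according to the integer $j$ nearest to $x_v(t)-u$. Lemma 5(i),(iii), with $u+j$ in place of $u$, shows that each class contributes $O(\NN)$ to $\av{e^{2U}}$. It therefore contributes $O(\NN/(1+j^2))$ to $\av W$. So the points with $|x_v-u|>v$ contribute $O(\NN/v)$.

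If $d<6v$, then $e^{2U}\le e^{12v}e^{2(U-d)}$. If $d>2\kappa\varrho$, then $e^{2U}\le e^{-4\kappa\varrho}e^{2(U+d)}$. The same division into classes, with $\kappa-1$ and $\kappa+1$ in place of $\kappa$, bounds these two contributions by
\[
\ll\NN\bigl(e^{12v-(\lambda+2\kappa-1)\varrho}+e^{(\lambda+1-2\kappa)\varrho}\bigr)\ll e^{-v}\NN .
\]

None of the implied constants depends on $v_0$. For large $v_0$, Lemma 5(ii) therefore gives $\av{W\one_{\mathcal E}}\gg\NN$. On $\mathcal E$ we have $W\ll e^{2\lambda u+O(v)}$. Hence
\[
\mes\mathcal E\ge e^{-O(v)}HL^{-1/2}e^{-\pi^2k^2/L}.
\]

For $t\in\mathcal E$ we have $x_v(t)\ge\pi k+2v$ and $x_v(t+h)\le\pi k-2v$. By Lemma 2, $S>k$ at the Gram point nearest to $t$, and $S<k$ at the Gram point nearest to $t+h$. So $S(t_n)=k$ for some $t_n$ within $2h$ of $t$. There are at least $\mes\mathcal E/(4h)$ such Gram points, and only $O(h\LL)$ of them have $n\notin(N,N+M]$. By Lemma 7,
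\begin{equation}\label{low}
\nu(-k)\ge e^{-Cv_0}G(k).
\end{equation}
It remains to fix $v_0$.\eop

\st{Corollary.} \emph{Let $\alpha>27/82$ and $\lambda_1<\lambda_0$. Uniformly for $1\le a\le2\lambda_1^2L$,}
\[
\sum_{N<n\le N+M}|\Delta_n|^a\asymp M\,\Gamma\Bigl(\frac{a+1}2\Bigr)\Bigl(\frac{\sqrt L}\pi\Bigr)^a .
\]

\pf Take $\lambda_1<\lambda_2<\lambda_0$. The function $y^ae^{-\pi^2y^2/L}$ has a single peak, of width $\asymp\sqrt L$, at $y=\sqrt{aL/2}/\pi\le\lambda_1L/\pi$. By Theorem 1, the values $|k|\le\lambda_2L/\pi$ give the stated order. For larger $|k|$ use (\ref{tail}) with $\lambda=\pm\lambda_2$. The terms $|k|^ae^{-2\pi\lambda_2|k|}$ decrease geometrically, and the second term in (\ref{tail}) contributes $Me^{-cL^3+O(L^2)}$.\eop

\head{\S 4. Almost All Intervals of Logarithmic Length}

From now on $K$ is large, $N$ runs through $(K,2K]$, and $L=\ln\ln K$. We apply \S\S1--3 to the whole of this range, with $\alpha=1$, $T=t_K$ and $T+H=t_{2K}$. The symbols $\nu(k)$ and $G(k)$ refer to a short interval $(N,N+M]$. The $O(M)$ values of $N$ nearest to $2K$ may be ignored. For a given $H_0$, put
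\[
[F](t)=\frac1{H_0}\int_0^{H_0}F(t+s)\,ds .
\]
We first show that our weights have nearly the same mean over almost every short interval.

\st{Lemma 8.} \emph{Fix $B>1$ and $\vep>0$. Let $H_0\asymp\LL^{B-1}$, $\max(1,\lambda^2)\le B-3\vep$ and $h\le L^{O(1)}/\LL$. Let $F$ be either $W$, or the polynomial $W_Q$ in} (\ref{WQ}) \emph{with $w<v_1$, where $Q$ may be shifted by $h$. Then}
\[
\bigl\langle\,|[F]-\E F|\,\bigr\rangle\ll e^{\lambda^2L-c\sqrt L}.
\]

\pf \emph{Reduction to exponentials.} By Cauchy's formula on $|z|=2$, a truncated exponential of $\ell_w$ is an integral of $e^{z\ell_w}$ against a measure of total variation at most $2$. We use this in the $O(\ln L)$ blocks with $w<v_1$. In the block of $v_1$ we remove the truncation by (\ref{tr}). We treat $|Q|^{2m}$ as in Lemma 6. This gives
\begin{equation}\label{mix}
F=\int e^\ell\,dm(\ell)+F',\qquad \int|dm|\le L^{O(1)},\qquad (\E|F'|^4)^{1/4}\le e^{-L^3}.
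\end{equation}
Each form $\ell$ here satisfies
\begin{equation}\label{near}
\Bigl\|\ell-(2\lambda+i\tau)\IIm\sum_{p\le T}X(p)p^{-1/2}\Bigr\|\ll\ln L
\end{equation}
for some real $|\tau|\le1$. In particular $\E F\le L^{O(1)}e^{\lambda^2L}$. By H\"older's inequality, $F'$ is negligible in all the expectations below.

\emph{Removal of atypical points.} For $0\le j\le j_1=[\ln\ln y_{v_1}]$ put
\[
z_j=\lambda\IIm\sum_{\ln p\le e^j}X(p)p^{-1/2},\qquad B_j=\lambda^2j+\vep L .
\]
Let $F^\flat=F$ at the points where $z_j\le B_j$ for all $j$, and $F^\flat=0$ elsewhere. Put $\vep'=\vep/B$. A truncated exponential is increasing on the positive axis. Together with (\ref{tr}), this shows that everywhere
\[
\one_{z_j>B_j}\le2e^{-2\vep'B_j}(\Exp\vep'z_j)^2,\qquad \one_{z_j\le B_j}\le2e^{2B_j}(\Exp(-z_j))^2 .
\]
After passing to the model by (\ref{mv}) we may remove these truncations too, since $z_j$ lies in the block of $v_1$. The first inequality, with (\ref{eu}), (\ref{mix}) and (\ref{near}), gives
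\begin{equation}\label{first}
\av{[F-F^\flat]}\ll L^{O(1)}\sum_je^{\lambda^2L+(2\vep'+\vep'^2)\lambda^2j-2\vep'B_j}\ll e^{\lambda^2L-cL}.
\end{equation}

\emph{Close pairs.} We now estimate $\av{[F^\flat]^2}$. Consider two points at distance $s\le1$, and put $j=\min(j_1,[\ln(1/s)])$. Let $F_s$ be the shift of $F$ by $s$. By the second inequality, the mean of the product of the two values of $F^\flat$ is
\[
\ll e^{2B_j}L^{O(1)}\exp\Bigl(\lambda^2\sum_{p\le T}\frac{|1+p^{-is}-\one_{\ln p\le e^j}|^2}p\Bigr)\ll L^{O(1)}e^{2\lambda^2L+\lambda^2j+2\vep L}.
\]
Indeed, by (\ref{pr}) the sum over $p$ equals $2L-j+O(\ln L)$. Since
\[
\frac1{H_0}\int_0^1\min(\LL,1/s)^{\lambda^2}ds\ll L\,\LL^{\max(1,\lambda^2)-B}\ll Le^{-3\vep L},
\]
the close pairs contribute $O(e^{2\lambda^2L-cL})$.

\emph{Distant pairs.} For these we use $F^\flat\le F$. By (\ref{mv}) we have to evaluate
\begin{equation}\label{far}
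\frac2{H_0}\int_1^{H_0}\Bigl(1-\frac s{H_0}\Bigr)\E FF_s\,ds .
\end{equation}
Take two forms $\ell,\ell'$ from (\ref{mix}), and let $E_p,E_p'$ be the factors at $p$ of $\E e^\ell,\E e^{\ell'}$. Let $E_p(s)$ be the factor at $p$ of the expectation of $e^\ell$ times the shift of $e^{\ell'}$. Put $z=e^{\sqrt L}$. Then
\[
\prod_{p>z}E_p(s)=e^{\Sigma(s)+O(z^{-1/2})}\prod_{p>z}E_pE_p',\qquad \Sigma(s)=\sum_{z<p\le T}\frac{b_pp^{-is}+b_p'p^{is}}p ,
\]
with bounded $b_p,b_p'$. The product on the right is at most $L^{O(1)}e^{2\lambda^2L}$ in modulus. By (\ref{near}) and (\ref{pr}), $\Sigma(s)\ll\ln L$ on $[1,H_0]$. The mean value theorem $\int_0^{H_0}|\sum a_nn^{is}|^2ds\ll\sum(H_0+n)|a_n|^2$ shows that $\Sigma$ has mean square $O(1/z+L/H_0)$. So the exponential factor may be replaced by $1$, at a total cost $O(e^{2\lambda^2L-c\sqrt L})$.

Let $p\le z$. As a function of $X(p)$, with $\overline{X(p)}$ replaced by $1/X(p)$, the factor of $e^\ell$ at $p$ is holomorphic and equal to $1+O(p^{-1/2})$ in the annulus $\frac13\le|X(p)|\le3$. Hence
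\[
E_p(s)=\sum_{j\in\mathbb Z}e_{p,j}\,p^{-ijs},\qquad e_{p,0}=E_pE_p'=1+O(1/p),\qquad e_{p,j}\ll9^{-|j|}/p\quad(j\ne0).
\]
Expand the product over $p\le z$. A term $(a/b)^{-is}$ with $a\ne b$ has average
\[
\ll\min(1,ab/H_0)\le(ab/H_0)^{1/\ln z}.
\]
All such terms together therefore contribute
\[
\ll H_0^{-1/\ln z}\prod_{p\le z}\sum_j|e_{p,j}|e^{|j|}\ll e^{-c\sqrt L}.
\]
The constant term is $\prod_{p\le z}E_pE_p'$. Integrating over $\ell$ and $\ell'$, we find that (\ref{far}) equals $(\E F)^2+O(e^{2\lambda^2L-c\sqrt L})$.

Thus $\av{[F^\flat]^2}\le(\E F)^2+O(e^{2\lambda^2L-c\sqrt L})$. By (\ref{first}), $\av{[F^\flat]}=\E F+O(e^{\lambda^2L-cL})$. These two relations bound the mean square of $[F^\flat]-\E F$, and (\ref{first}) allows us to return to $F$.\eop

\st{Theorem 2.} \emph{Let $B>1$, $0<\lambda_1<\sqrt B$ and $M=[(\ln K)^B]$. There is $c=c(B,\lambda_1)>0$ with the following properties.}

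(i) \emph{Let $A$ be fixed, $1\le\Phi\le L^A$ and $|k|\le\lambda_1L/\pi$. Then $\nu(k)\ge G(k)/\Phi$ for all but $O(K\Phi^{-c})$ values of $N\in(K,2K]$. If $\lambda_1<\frac43$, then $\nu(k)\le\Phi\,G(k)$ for all but $O(K/\Phi)$ values.}

(ii) \emph{On RH, all but $O(Ke^{-c\sqrt L})$ values of $N\in(K,2K]$ satisfy $\nu(k)\asymp G(k)$ simultaneously for all $|k|\le\lambda_1L/\pi$.}

\pf The upper bound in (i) follows from Theorem 1 and Markov's inequality. For the other assertions we repeat the proof of Theorem 1, with the short average $[\,\cdot\,](t)$ in place of $\av\cdot$ and with $v_0\ll\ln L$.

For the lower bounds take $H_0=M/\LL$ and $t\in[t_N,t_{N+1}]$, so that $[t,t+H_0]\subset[t_N,t_{N+M}]$. For the upper bound in (ii) take $H_0=7M/\LL$ and $t\in[t_{N-1},t_N]$, so that the inclusion is reversed. In each case one suitable $t$ suffices for a given $N$. The proportion of exceptional $N$ is therefore at most a constant times the proportion of exceptional $t$.

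The proof of Theorem 1 uses three kinds of averages.

The first kind consists of the averages of $W$, and of $W_Q$ with $w<v_1$. Since $x_v\ll L^3$ at regular points, only $L^{O(1)}$ such polynomials occur, even when $k$ varies. They have $\NN=e^{\lambda^2L}L^{O(1)}$ and $|\lambda|\le\lambda_1+o(1)$. By Lemma 8, outside a proportion $O(e^{-c\sqrt L})$ of $t$, all of them satisfy $[F](t)=\E F+o(\NN)$.

The second kind consists of the contributions of points where (I) fails at a scale $w\ge v_1$. Their long averages are $O(e^{-cL^3})$. By Markov's inequality, their short averages are at most $e^{-L^2}$ outside a negligible set of $t$.

The third kind is the contribution of points where only (II) fails. On RH it is absent. Fixing $v_0$, we obtain (ii). The end effects in Lemma 7 and in (\ref{low}) are $L^{O(1)}$, and they are harmless because $G(k)\gg\LL^{B-\lambda_1^2}L^{-1/2}$.

Without RH, the third kind has long average $O(e^{-c_0v_0}\NN)$. Outside a proportion $O(e^{-c_0v_0})$ of $t$, its short average is at most $\frac14\E W$, and then (\ref{low}) follows as before. The constant $C$ in (\ref{low}) does not depend on $A$. Taking $v_0=C^{-1}\ln\Phi$ proves (i) for large $\Phi$. For bounded $\Phi$ the assertion is trivial.\eop

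\st{Corollary.} \emph{Let $1<B<\frac{16}9$, $0<\vep<1$ and $M=[(\ln K)^B]$. For all but $O(K/L)$ values of $N\in(K,2K]$,}
\begin{align*}
\nu(k)&=G(k)L^{O(1)}&&\text{\emph{for all }}|k|\le(\sqrt B-\vep)L/\pi,\\
\nu(k)&=0&&\text{\emph{for all }}|k|\ge(\sqrt B+\vep)L/\pi .
\end{align*}
\emph{In particular, $\max_{N<n\le N+M}(\pm\Delta_n)\sim\sqrt B\,L/\pi$ for almost all $N$. On RH this holds for every $B>1$, with $\nu(k)\asymp G(k)$ in the first line.}

\pf For the first line, take $\Phi$ to be a large power of $L$ in Theorem 2 and sum over $k$. For the second, apply (\ref{tail}) on $(K,2K]$ with $\lambda=\pm\sqrt B$, which is allowed because $\sqrt B<\frac43$. It shows that $O(Ke^{-(B+2\vep)L})$ indices have $|\Delta_n|\ge(\sqrt B+\vep)L/\pi$. Each index belongs to at most $M$ of our intervals. On RH, use Theorem 2(ii) and the fact that (\ref{tail}) holds for any fixed $\lambda$.\eop

\smallskip
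We finish with Selberg's formulae themselves. Let $\mathfrak m_m=\frac{m!}{(m/2)!}(2\pi)^{-m}$ for even $m$, and $\mathfrak m_m=0$ for odd $m$.

\st{Theorem 3.} \emph{Let $m\ge1$ be a fixed integer, $\ln K\le M\le\sqrt K$ and $\Phi\ge1$. For all but $O(K/\Phi)$ values of $N\in(K,2K]$,}
\begin{equation}\label{q}
\Bigl|\sum_{N<n\le N+M}\Delta_n^m-\mathfrak m_mML^{m/2}\Bigr|\le\Phi ML^{(m-1)/2}.
\end{equation}
\emph{If instead $\sqrt{\ln K}\le M=o(\ln K)$, then for $m=1$ and any fixed $\Phi$ this inequality holds for only $o(K)$ values of $N$.}

\pf For the first assertion we show that the left side of (\ref{q}) has mean value $O(ML^{(m-1)/2})$. By cutting a longer interval into pieces we may assume that $M\le3\ln K$. So let $\sqrt{\ln K}\le M\le3\ln K$, put $H_0=2\pi M/\LL$, fix a large $v_0=v_0(m)$, and write $x=x_{v_0}$.

Let $S^*(t)=S(t_n)$ for $t_{n-1}<t\le t_n$. Let $D_N$ be the maximum of $1+|\Delta_n|+|S(t_n)|$ over $N<n\le N+2M$. By (\ref{tail}) with $\lambda=\pm1$, the mean of $D_N^{m+2}$ is $O(L^{m+2})$. By Lemma 7, for $t\in[t_N,t_{N+1}]$,
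\[
\frac1M\sum_{N<n\le N+M}\Delta_n^m=[(-S^*)^m](t)+O(D_N^{m+2}/M).
\]
On $\mathcal R_v$, Lemma 2 gives $|\pi S^*-x|\le v+|x_v-x|$. By Lemma 6, $\mes\mathcal R_v\ll He^{-cv}$, and the points outside all the $\mathcal R_v$ are negligible. By (\ref{mv}) and (\ref{eu}), $\av{(x_v-x)^{4m}}\ll v^{O(1)}$ and $\av{x^{2m}}\ll L^m$. Cauchy's inequality gives $\av{(\pi S^*-x)^{2m}}\ll1$, and then H\"older's inequality gives
\[
\av{|(\pi S^*)^m-x^m|}\ll L^{(m-1)/2}.
\]
It remains to study $[x^m]$.

Define polynomials $A_j$ by $e^{zx}/\E e^{zx}=\sum A_j(x)z^j/j!$. Then $A_0=1$ and
\[
x^m=\sum_{j=0}^m\binom mj(\E x^{m-j})A_j(x).
\]
By (\ref{eu}), $\E x^j=\pi^j\mathfrak m_jL^{j/2}+O(L^{(j-1)/2})$. Let $x'$ be the shift of $x$ by $s$, and put $C(s)=\sum_{p\le y_{v_0}}p^{-1}\cos(s\ln p)$. Again by (\ref{eu}), the quotient $\E e^{zx+z'x'}/(\E e^{zx}\,\E e^{z'x})$ equals $e^{zz'C(s)/2}$ times a function that is holomorphic and bounded near the origin. Hence
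\[
\E A_j(x)A_j(x')\ll1+|C(s)|^j .
\]
If $M\ge\ln K$, then $H_0\asymp1$, and by (\ref{pr}) the right side has bounded integral over $|s|\le H_0$. So $\av{[A_j(x)]^2}\ll1$. The terms with $j\ge1$ thus contribute $O(L^{(m-1)/2})$ in the mean, which proves the first assertion.

Now let $M=o(\ln K)$, so that $H_0\to0$. Averaging multiplies $p^{-it}$ by $(1-p^{-iH_0})/(iH_0\ln p)$. Therefore $[x]$ differs by $O(1)$ in mean square from
\[
\IIm\sum_{\ln p\le1/H_0}p^{-1/2-it}.
\]
This sum has length $e^{O(\sqrt\LL)}$. By (\ref{mv}) and (\ref{eu}), its moments are asymptotically those of a Gaussian variable with variance $\frac12\ln(1/H_0)\to\infty$. So it lies in a given bounded interval for a proportion $o(1)$ of $t$, and the same is true of $M^{-1}\sum\Delta_n$ as a function of $N$.\eop

\st{Remark.} Two questions remain open here. One is the constant in (\ref{loc}): Lemma 2 determines $S(t_n)$ only up to a bounded error, so the method cannot show that neighbouring values are asymptotically equally frequent. The other is the upper bound beyond $\lambda_0L/\pi$ without appeal to RH.

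\end{document}
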